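\documentclass[twocolumn,aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stationary Markovian processes with a prescribed autocorrelation function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The autocorrelation function of a stationary one-dimensional diffusion is a mixture of decaying exponentials. We prove that this is the only restriction on its long-time behavior. For every such mixture there is a Fokker-Planck equation with constant diffusion coefficient that reproduces it, up to a factor arbitrarily close to one and a remainder with an arbitrarily large exponential decay rate. If the mixture is analytic at zero lag, a single Langevin equation with multiplicative noise reproduces it exactly at all lags. For every $\beta>0$ we also give in closed form a diffusion whose autocorrelation function is exactly $(1+\tau)^{-\beta}$.
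\end{abstract}

\pacs{02.50.Ey, 05.10.Gg, 05.40.-a, 02.30.Zz}

\maketitle

A single variable driven by white noise is the simplest model of a fluctuating system \cite{risken}. Its prototype, the Ornstein-Uhlenbeck process, has one time-scale. Many observed signals instead have long-range correlations, meaning that their autocorrelation function $R(\tau)$ is not integrable. It is natural to ask which forms of memory are compatible with a Markovian description in one variable.

Several forms are known to be compatible. Power laws occur in the diffusion of atoms in optical lattices \cite{MEZ}. Lillo, Miccich\`e and Mantegna \cite{LMM} showed that a unit diffusion coefficient and a drift behaving as $-\alpha/x$ give $R(\tau)\propto\tau^{-(\alpha-3)/2}$ at large $\tau$, and they obtained stretched exponentials for stronger confinement. Both regimes have since been analyzed in detail \cite{Dechant,Defaveri}. Changes of variable and multiplicative noise yield power-law correlations with other stationary densities \cite{Micciche,Chen}, as well as $1/f$ spectra \cite{Kaulakys}. Tauberian theorems relate regularly varying coefficients to regularly varying spectral functions \cite{Kasahara}. These results give the asymptotic behavior of particular families. To fit a given $R$, the usual device is to add independent processes \cite{BSS,BN}, and the sum is in general not Markovian. The closest exact inverse results concern other quantities, namely the return probabilities of reversible chains \cite{Kingman} and the inverse local times of generalized diffusions, which may jump \cite{Knight,KW}.

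In this Letter we treat the inverse problem for the autocorrelation function. A stationary ergodic diffusion on an interval satisfies detailed balance. If its variance is finite, the spectral theorem gives
\begin{equation}
R(\tau)=\int e^{-\lambda\tau}\,\sigma(d\lambda), \label{CM}
\end{equation}
where $\sigma$ is a probability measure on $(0,\infty)$. We call every function of this form {\it admissible}, and we call $\sigma$ its relaxation spectrum. Equivalently, $R$ is completely monotone with $R(0+)=1$ and $R(\infty)=0$. We consider the Langevin equation
\begin{equation}
\dot y=D^{(1)}(y)+\sqrt2\,\xi(t),\qquad |y|<a\leqslant\infty, \label{LE}
\end{equation}
where $\xi$ is a unit Gaussian white noise. Its Fokker-Planck (FP) equation has diffusion coefficient one. We call the drift {\it regular} if it is odd, its restriction to $(0,a)$ extends to a $C^\infty$ function on $[0,a)$, the ends $\pm a$ are inaccessible, and a stationary density $W$ exists. A finite jump at the origin is allowed, as for the V-shaped potential \cite{risken}. All processes are taken in their stationary state. We prove the following two statements.

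(A) {\it Let $R$ be any admissible function, and let $\Lambda>0$ and $0<\epsilon<1$. There are a regular drift on a bounded interval and a constant $c$, with $|c-1|\leqslant\epsilon$, such that the relaxation spectrum of $y(t)$ equals $c\sigma$ on $(0,\Lambda]$ and its autocorrelation function satisfies}
\begin{equation}
|R_y(\tau)-cR(\tau)|\leqslant\epsilon\,e^{-\Lambda\tau}\qquad(\tau\geqslant0). \label{thmA}
\end{equation}

(B) {\it Let $R$ be admissible, and suppose that}
\begin{equation}
\int \exp(\lambda^{\gamma})\,\sigma(d\lambda)<\infty\quad\text{\it for some }\gamma>1/2. \label{hyp}
\end{equation}
{\it There are a regular drift on the real line and an odd function $f$, of class $C^\infty$ on $[0,\infty)$ and with $f'>0$, such that $x(t)=f(y(t))$ has autocorrelation function exactly $R(\tau)$ for all $\tau\geqslant0$.}

Statement (A) concerns the equations with constant diffusion coefficient studied in Ref.~\cite{LMM}, and it makes no assumption on $R$ beyond the necessary one. In (B) the map $f$ is invertible, so $x(t)$ is itself a Markovian diffusion. Its It\^o equation is $\dot x=f''+D^{(1)}f'+\sqrt2f'\xi$, with coefficients evaluated at $y=f^{-1}(x)$. Condition (\ref{hyp}) involves only short times. It holds when $R$ is analytic at $\tau=0$, since $\sigma$ then has an exponential moment. In particular it holds for $R(\tau+\tau_0)/R(\tau_0)$, for every admissible $R$ and every $\tau_0>0$.

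Inverse spectral theory does not give these statements directly. The weight of a rate $\lambda$ in Eq.~(\ref{CM}) contains the overlap of the observable with an eigenfunction. In (A) the observable is fixed, so the overlap depends on the unknown drift. In (B) we may choose the observable, but we must keep it monotone to preserve the Markov property.

We work with the supersymmetric partner of the usual Schr\"odinger operator \cite{Deift,BB}. For real $q\in C^\infty[0,a)$ and real $\kappa$, let $\chi(y,\lambda)$ solve
\begin{equation}
-\chi''+q\chi=\lambda\chi,\qquad\chi(0)=1,\quad\chi'(0)=\kappa,
\end{equation}
and put $\hat h(\lambda)=\int_0^ah(y)\chi(y,\lambda)\,dy$. A measure $\rho$ is a {\it spectral function} of $(q,\kappa)$ if $\int|\hat h|^2d\rho=\int|h|^2dy$ for all $h\in L^2$ with compact support in $[0,a)$.

We recall some standard facts \cite{Teschl}. The end $a$ is in the limit point case if some solution, for some $\lambda$, is not square integrable. Then $\rho$ is unique, and $h\mapsto\hat h$ is a unitary map onto $L^2(\rho)$. It diagonalizes the self-adjoint operator $H=-\partial_y^2+q$ with boundary condition $h'(0)=\kappa h(0)$. If a spectral function is carried by $[\lambda_*,\infty)$, then $\chi(y,\lambda)>0$ for $\lambda\leqslant\lambda_*$. If in addition $a=\infty$, the limit point case holds. For $H\geqslant0$ and ${\rm Re}\,z>0$, the function $G_z(y)$ with transform $1/(\lambda+z)$ solves $G_z''=(q+z)G_z$, and
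\begin{equation}
G_z(0)=\int\frac{\rho(d\lambda)}{\lambda+z}. \label{weyl}
\end{equation}
For real $z>0$ it is positive and equals $\chi(y,-z)\int_y^a\chi(t,-z)^{-2}dt$.

Write $\chi_0=\chi(\cdot,0)$, assume $\chi_0>0$, and define
\begin{equation}
S(y)=\int_0^y\chi_0^2\,dt,\qquad\Theta(y)=\int_0^y\chi_0^{-2}S\,dt .
\end{equation}
The ratio $v=\chi/\chi_0$ obeys
\begin{equation}
v(y,\lambda)=1-\lambda\int_0^y\frac{dt}{\chi_0^2(t)}\int_0^t\chi_0^2(u)\,v(u,\lambda)\,du. \label{volt}
\end{equation}
On iterating, the coefficient of $(-\lambda)^n$ lies between $0$ and $\Theta^n/n!$, and it equals $\Theta$ for $n=1$. Hence
\begin{equation}
|v(y,\lambda)-1|\leqslant e^{|\lambda|\Theta(y)}-1,\quad v(y,-1)\geqslant1+\Theta(y). \label{vb}
\end{equation}

Suppose now that $S(y)\to\infty$ as $y\to a$, so that $a$ is limit point. Define $Tf=f'/\chi_0$ as an operator from $L^2(\chi_0^{-2}dy)$ to $L^2(dy)$ on $(0,a)$, on the largest domain with $f(0)=0$. It is closed and injective. Its adjoint acts as $T^*h=-\chi_0^2(h/\chi_0)'$, and it is injective because $\chi_0\notin L^2$. The self-adjoint operator $TT^*$ acts as $-\partial_y^2+q$ on functions with $(h/\chi_0)'(0)=0$, so it equals $H$. Therefore $\rho$ is carried by $(0,\infty)$, and $T=H^{1/2}U$ with $U$ unitary. Letting $z\downarrow0$ in Eq.~(\ref{weyl}) gives, by monotone convergence,
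\begin{equation}
A\equiv\int_0^a\chi_0^{-2}\,dy=\int\lambda^{-1}\rho(d\lambda). \label{A}
\end{equation}

If $A<\infty$ we set
\begin{equation}
W(y)=\frac{1}{2A\,\chi_0^{2}(|y|)},\qquad D^{(1)}=\frac{W'}{W}. \label{drift}
\end{equation}
This drift is regular, because its scale function $S$ diverges at the ends. On odd functions its generator is $-T^*T=-U^*HU$. For real $f$ in the domain of $T$, extended as an odd function, and $h=Tf$, we have $Uf=H^{-1/2}h$. Thus
\begin{equation}
\langle f(y(t+\tau))f(y(t))\rangle=\frac1A\int e^{-\lambda\tau}\,\frac{\hat h(\lambda)^2}{\lambda}\,\rho(d\lambda). \label{cov}
\end{equation}
Conversely, every real $h\in L^2$ for which this integral is finite at $\tau=0$ arises in this way, from $f(y)=\int_0^yh\chi_0\,dt$.

We first use this factorization in an exactly solvable case. Let $\beta>0$. On the half-line $y>0$ take $\chi_0=y^{1/2-\beta}+y^{1/2+\beta}$ and the normalized density $W=2\beta\chi_0^{-2}$. The model is
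\begin{eqnarray}
&&\dot y=\frac{2\beta-1}{y}-\frac{4\beta\,y^{2\beta-1}}{1+y^{2\beta}}+\sqrt2\,\xi(t),\nonumber\\
&&x=f(y)=\int_0^yu\,(1+u^{2\beta})\,e^{-u^2/2}\,du. \label{ex}
\end{eqnarray}
The origin is inaccessible for $\beta\geqslant1$, and we take it to be reflecting for $\beta<1$. Here $T$ carries no boundary condition, so $H=TT^*$ is the Friedrichs extension of $-\partial_y^2+(\beta^2-1/4)/y^2$. Up to conjugation by $y^{\beta+1/2}$, this is minus the radial Laplacian in dimension $2\beta+2$. The function $h=Tf=y^{\beta+1/2}e^{-y^2/2}$ therefore spreads as a Gaussian,
\begin{equation}
e^{-\tau H}h=(1+2\tau)^{-\beta-1}\,y^{\beta+1/2}\,e^{-y^2/(2+4\tau)} .
\end{equation}
The autocovariance $C(\tau)$ of $x$ vanishes at infinity by ergodicity. It satisfies $-C'(\tau)=2\beta\int h\,e^{-\tau H}h\,dy=\beta\,\Gamma(\beta+1)(1+\tau)^{-\beta-1}$. Hence $x$ has variance $\Gamma(\beta+1)$ and
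\begin{equation}
R(\tau)=(1+\tau)^{-\beta}\qquad(\tau\geqslant0).
\end{equation}
The process is long-range correlated for $\beta\leqslant1$.

For a general $R$ we need the Gelfand-Levitan theorem \cite{GL,Marchenko}, in its local form \cite{Krein,Remling}. Let ${\cal B}_b$ be the set of functions $\int_0^bu(t)\cos(t\sqrt\lambda)\,dt$ with $u\in L^2(0,b)$. For a measure $\rho$ on $[0,\infty)$ with $\int(1+\lambda)^{-1}d\rho<\infty$, put
\begin{equation}
F(t)=\int k(t,\lambda)\,\rho(d\lambda),\quad k(t,\lambda)=\frac{1-\cos t\sqrt\lambda}{\lambda}.
\end{equation}
The theorem states that $\rho$ is a spectral function of a pair $(q,\kappa)$ with $q\in C^\infty[0,a)$ if and only if (i) $F\in C^\infty[0,2a)$ and $F'(0+)=1$, and (ii) no nonzero element of ${\cal B}_b$, $b<a$, vanishes $\rho$-almost everywhere. In that case $\chi(y,\lambda)=\cos y\sqrt\lambda+\int_0^yK(y,t)\cos t\sqrt\lambda\,dt$, where $K(y,\cdot)$ is the unique solution of the Fredholm equation
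\begin{equation}
K(y,t)+\Omega(y,t)+\int_0^yK(y,u)\,\Omega(u,t)\,du=0, \label{GLeq}
\end{equation}
with $2\Omega(y,t)=F''(y+t)+F''(|y-t|)$. In particular, the transforms of $L^2(0,b)$ fill the same set ${\cal B}_b$ for every pair. The Cauchy-Schwarz inequality then gives, for real $\lambda$,
\begin{equation}
\int_0^b\chi(y,\lambda)^2dy=\max_{0\neq E\in{\cal B}_b}\frac{|E(\lambda)|^2}{\int|E|^2d\rho}. \label{ext}
\end{equation}

We now prove (A). We build a reference system with no slow rates, add the desired rates to its spectral function, and correct their weights by a fixed point argument. Increasing $\Lambda$ only strengthens the claim, so we assume $\sigma((\Lambda,\infty))\leqslant\epsilon/2$. Choose $0<\delta<1$ so that
\begin{equation}
\delta+(1-\delta)^{-2}\leqslant(1-\epsilon/2)^{-1}<2. \label{delta}
\end{equation}

The reference system is defined by a smooth function $P(s)>0$ on $[0,\infty)$, with $P(0)=1$ and
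\begin{eqnarray}
&&\int_0^\infty\! P^2ds\leqslant\delta,\qquad\sup_{s>0}\ s\!\int_s^\infty\! P^2du\leqslant\frac1{8\Lambda},\label{P1}\\
&&\int_0^\infty\!(e^{4\Lambda s}-1)P\,ds\leqslant\delta\int_0^\infty\! P\,ds<\infty,\label{P2}\\
&&\int_0^\infty\! sP^2ds=\infty.\label{P3}
\end{eqnarray}
To obtain one, take $P=e^{-Ns}+\sum_{n\geqslant1}P_n$. Here $P_n\geqslant0$ is a smooth bump supported in $(n,n+1)$, with $\int P_n^2ds=1/(Nn^2)$, and so narrow that $\int e^{4\Lambda s}P_n\,ds\leqslant2^{-n}N^{-2}$. Then Eq.~(\ref{P3}) holds. The left sides in Eq.~(\ref{P1}) are $O(1/N)$. The left side of Eq.~(\ref{P2}) is $O(1/N^2)$, whereas $\int P\,ds\geqslant1/N$. Any large $N$ will therefore do.

Put $y=\int_0^sP\,du$ and $a=\int_0^\infty P\,du$. We label the reference quantities by $r$, and define the pair $(q_r,\kappa_r)$ by requiring $\chi_r(y,0)=P(s)^{-1/2}$. Then
\[
S_r(y)=s,\quad A_r=\int_0^\infty\! P^2ds,\quad\Theta_r(y)=\int_0^suP^2du .
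\]
In the variable $s$ we have $\|f\|^2=\int f^2P^2ds$ and $\|Tf\|^2=\int(\partial_sf)^2ds$. Hardy's inequality \cite{Muck} bounds the first integral by the second, multiplied by four times the supremum in Eq.~(\ref{P1}). Hence $T^*T\geqslant2\Lambda$, and $\rho_r$ is carried by $[2\Lambda,\infty)$.

Let ${\cal K}$ be the closed convex set of real continuous functions $g$ on $[0,\Lambda]$ with $|g-1|\leqslant\delta$. For $g\in{\cal K}$ define
\begin{equation}
\rho_g(d\lambda)=\rho_r(d\lambda)+{\bf 1}_{(0,\Lambda]}(\lambda)\,\frac{\lambda\,\sigma(d\lambda)}{g(\lambda)^2}. \label{rhog}
\end{equation}
The added term changes $F$ by an even entire function, so (i) still holds. Condition (ii) holds because $\rho_g\geqslant\rho_r$. Thus $\rho_g$ is a spectral function of a smooth pair on $[0,a)$, with solutions $\chi_g$ and with $\chi_g(y,0)>0$. Equation (\ref{ext}) at $\lambda=0$ gives the comparison
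\begin{equation}
S_g(y)\leqslant S_r(y)=s. \label{comp}
\end{equation}

We must check that the end $a$ remains inaccessible. Consider the element of ${\cal B}_b$
\[
E_b(\lambda)=\int_0^b\chi_r(y,-1)\,\chi_r(y,\lambda)\,dy,
\]
and put $n_b=E_b(-1)=\int E_b^2\,d\rho_r$. Since $n_b\geqslant S_r(b)$, it diverges as $b\to a$. For $0\leqslant\lambda\leqslant\Lambda$ we have $v_r>0$, and so $v_r\leqslant1$ by Eq.~(\ref{volt}). Together with Eq.~(\ref{vb}) this gives
\[
0<\chi_r(y,\lambda)\leqslant\frac{\chi_r(y,-1)}{1+\Theta_r(y)} .
\]
By Eq.~(\ref{P3}), $\Theta_r$ diverges at $a$. Hence $E_b=o(n_b)$ uniformly on $[0,\Lambda]$. Using $E_b$ in Eq.~(\ref{ext}), we find
\[
\int_0^b\chi_g(y,-1)^2dy\geqslant\frac{n_b^2}{n_b+o(n_b^2)}\to\infty .
\]
The new pair is therefore in the limit point case. Since $\rho_g$ has no atom at zero, $\chi_g(\cdot,0)$ is not square integrable, and $S_g$ diverges at $a$. Equations (\ref{A}), (\ref{delta}) and (\ref{P1}) give $A_g\leqslant(1-\epsilon/2)^{-1}<2$. Thus Eq.~(\ref{drift}) defines a regular drift for each $g\in{\cal K}$.

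The observable $f(y)=y$ corresponds to $h=1/\chi_g(\cdot,0)$, whose overlap with $\chi_g(\cdot,\lambda)$ is $a\Phi_g(\lambda)$, where
\begin{equation}
\Phi_g(\lambda)=\frac1a\int_0^av_g(y,\lambda)\,dy .
\end{equation}
By Eq.~(\ref{comp}), $\Theta_g\leqslant A_gS_g\leqslant2s$. For complex $|\lambda|\leqslant2\Lambda$, Eq.~(\ref{vb}) then gives $|v_g-1|\leqslant e^{4\Lambda s}-1$, a bound independent of $g$. Since $dy=P\,ds$, Eq.~(\ref{P2}) shows that $\Phi_g$ is analytic for $|\lambda|<2\Lambda$ and that $|\Phi_g-1|\leqslant\delta$ there. By Cauchy's estimate, $g\mapsto\Phi_g$ maps ${\cal K}$ into a uniformly Lipschitz, hence relatively compact, subset of ${\cal K}$.

This map is also continuous. If $g_n\to g$ uniformly, the kernels $\Omega$ converge locally uniformly. The solutions of the uniquely solvable Eq.~(\ref{GLeq}) then converge, so $v_{g_n}\to v_g$ pointwise. Dominated convergence and the Lipschitz bound give $\Phi_{g_n}\to\Phi_g$ uniformly on $[0,\Lambda]$. By Schauder's theorem there is a $g\in{\cal K}$ with $\Phi_g=g$.

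For this $g$ we have $\hat h=ag$ on $(0,\Lambda]$, and $g$ cancels between Eqs.~(\ref{cov}) and (\ref{rhog}). The relaxation spectrum $\sigma_y$ of $y(t)$ therefore equals $c\sigma$ on $(0,\Lambda]$, with
\[
c=\frac{a^2}{A_g\langle y^2\rangle}\geqslant\frac1{A_g}\geqslant1-\frac\epsilon2 .
\]
Because $c\,\sigma((0,\Lambda])\leqslant1$, we also have $c\leqslant(1-\epsilon/2)^{-1}\leqslant1+\epsilon$. On $(\Lambda,\infty)$ the measure $\sigma_y$ has mass at most $1-(1-\epsilon/2)^2\leqslant\epsilon$, and $c\sigma$ has mass at most $\epsilon$. Their Laplace transforms over this range both lie between $0$ and $\epsilon e^{-\Lambda\tau}$. This proves Eq.~(\ref{thmA}) and statement (A).

We turn to (B). Condition (i) forces $\rho$ to have weight at high rates, where $\sigma$ may have little or none. The observable must be blind to this extra weight. We look for a spectral function $\rho$ on the half-line and a function $\varphi$ such that
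\begin{equation}
\varphi(\lambda)^2\rho(d\lambda)=\nu(d\lambda)\equiv\lambda\,\sigma(d\lambda), \label{goal}
\end{equation}
and such that the function $h$ with $\hat h=\varphi$ is positive. By Eq.~(\ref{hyp}), $\nu$ has finite moments of all orders.

Fix $\theta$ with $1/2<\theta<\min(\gamma,1)$, and let $p=1/(2\theta)<1$. Introduce nodes, weights and windows
\[
\mu_j=j^{2p},\quad w_j=\frac{2p}{\pi}j^{p-1},\quad I_j=(\mu_j-e^{-j},\mu_j+e^{-j}).
\]
The nodes are more than one unit apart, so the windows are disjoint. For a large integer $J$ and numbers $0\leqslant\eta_j\leqslant e^{-j}$, put
\begin{equation}
\varphi(\lambda)=\frac{\Pi(\lambda)}{\lambda+1},\quad\Pi(\lambda)=\prod_{j\geqslant J}\frac{(\lambda-\mu_j)^2+\eta_j^2}{(\lambda+\mu_j+5)^2}. \label{phi}
\end{equation}
Since $\sum1/\mu_j<\infty$, the product is analytic for ${\rm Re}\,\lambda>-5$. At each such point it tends to one as $J\to\infty$, uniformly in the $\eta_j$. Moreover,
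\[
|\lambda+\mu_j+5|^2-|\lambda-\mu_j|^2=(2\mu_j+5)(2\,{\rm Re}\,\lambda+5),
\]
which exceeds $\eta_j^2$ when ${\rm Re}\,\lambda\geqslant-2$. Hence $|\Pi|\leqslant1$ in that half-plane. From here on, $C$ denotes constants that depend neither on $J$ nor on the $\eta_j$.

We also need a lower bound. Let $\lambda\geqslant0$ satisfy $(\lambda-\mu_j)^2+\eta_j^2\geqslant e^{-2j}$ for all $j\geqslant J$, and put $L=\lambda+5$. Then
\begin{equation}
\varphi(\lambda)^{-2}\leqslant\exp(CL^\theta\ln L). \label{low}
\end{equation}
Indeed, at most $(4L)^\theta$ factors have $\mu_j\leqslant4L$. Their denominators are at most $(5L)^2$. Their numerators are at least $1/4$, with at most one exception, which is at least $\exp[-2(4L)^\theta]$. Each remaining factor is at least $(1-2L/\mu_j)^2\geqslant e^{-8L/\mu_j}$, and the sum of $L/\mu_j$ over $\mu_j>4L$ is $O(L^\theta)$. This proves Eq.~(\ref{low}).

Let $\tilde\nu$ be $\nu$ multiplied by the right side of Eq.~(\ref{low}). Since $\theta<\gamma$, all its moments are finite. We take $J$ so large that $\tilde\nu(I_j)\leqslant w_j$ for all $j\geqslant J$.

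We now choose the $\eta_j$ one at a time, so that each window carries nearly the weight $w_j$. Let $M_j(u)=\int_{I_j}\varphi^{-2}d\nu$, computed with the values already chosen for $i<j$, with $\eta_j=u$, and with $\eta_i=0$ for $i>j$. This function is continuous for $u>0$, and it increases to $M_j(0)\leqslant\infty$ as $u\downarrow0$. By Eq.~(\ref{low}), $M_j(e^{-j})\leqslant w_j$. If $M_j(0)>w_j$, we choose $\eta_j>0$ with $M_j(\eta_j)=w_j$ and put $m_j=0$. Otherwise we put $\eta_j=0$ and $m_j=w_j-M_j(0)$. In this second case $\varphi(\mu_j)=0$, and $\nu$ has no atom at $\mu_j$ because $M_j(0)$ is finite. With the final function $\varphi$, the measure
\begin{equation}
\rho=\varphi^{-2}\nu+\sum_{j\geqslant J}m_j\,\delta_{\mu_j}
\end{equation}
thus satisfies Eq.~(\ref{goal}).

The choices made after step $j$ multiply $\varphi$ on $I_j$ by $\prod_{i>j}[1+\eta_i^2/(\lambda-\mu_i)^2]$, which lies between $1$ and $1+Ce^{-2j}$. Therefore
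\begin{equation}
w_j(1-Ce^{-2j})\leqslant\rho(I_j)\leqslant w_j\qquad(j\geqslant J). \label{win}
\end{equation}
Outside these windows $\rho\leqslant\tilde\nu$. It follows that
\begin{equation}
\rho([0,\lambda])\leqslant C(1+\sqrt\lambda),\qquad\int\lambda^{-1}d\rho<\infty. \label{growth}
\end{equation}

Next we verify the two Gelfand-Levitan conditions with $a=\infty$. An element of ${\cal B}_b$ is an entire function of exponential type in $\sqrt\lambda$. Unless it is zero, it has $O(\sqrt\lambda)$ zeros in $[0,\lambda]$, by Jensen's formula. If it vanishes $\rho$-almost everywhere, Eq.~(\ref{win}) gives a zero in every window of large index, hence at least $\lambda^\theta-O(1)$ zeros. Since $\theta>1/2$, condition (ii) holds.

For (i), note that $k(t,\lambda)$ is even in $t$. All its derivatives grow at most polynomially in $\lambda\geqslant0$, locally uniformly in $t$. The widths of the windows and the errors in Eq.~(\ref{win}) are exponentially small, and $\tilde\nu$ has all moments. Hence $F(t)-\sum_{j\geqslant1}w_jk(t,\mu_j)$ is an even $C^\infty$ function on the real line. Write the sum as $\sum_j\psi_t(j)$, with
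\[
\psi_t(u)=\omega(u)\,\frac{2p}{\pi}\,u^{p-1}\,k(t,u^{2p}),
\]
where $\omega$ is smooth, vanishes near $u=0$ and equals one for $u\geqslant1$. The substitution $u\to u^p$ shows that $\int_0^\infty\psi_t\,du$ is $|t|$ plus an even entire function. By the Euler-Maclaurin formula, for every $n\geqslant1$ the sum differs from this integral by the integral of $\partial_u^n\psi_t$ against a bounded periodic function. Locally uniformly in $t$,
\[
\partial_t^m\partial_u^n\psi_t=O\big(u^{mp-1-p-n(1-p)}\big).
\]
For each $m$ this is integrable when $n$ is large. So $F(t)-|t|$ is even and smooth, and (i) holds.

We have obtained a smooth pair $(q,\kappa)$ on the half-line. Since $\rho$ is carried by $(0,\infty)$, the limit point case holds, $\chi_0$ is positive, and $\chi_0\notin L^2$. Equations (\ref{A}) and (\ref{growth}) give $A<\infty$, so the drift (\ref{drift}) is regular. Let $h$ be the function with $\hat h=\varphi$. By Eq.~(\ref{goal}) it lies in the domain of every power of $H$, so it is smooth on $[0,\infty)$.

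It remains to show that $h>0$ when $J$ is large. We first prove that
\begin{equation}
\frac{|G_z(y)|}{G_1(y)}\leqslant\frac{|G_z(0)|}{G_1(0)}\leqslant\frac{C}{|z|^{1/2}}\qquad({\rm Re}\,z=2). \label{green}
\end{equation}
The function $G_z$ has no zero $y_0$, for otherwise $-z$ would be an eigenvalue of the nonnegative Dirichlet operator on $(y_0,\infty)$. Its differential equation gives $|G_z|''\geqslant(q+2)|G_z|$. The ratio $\ell=|G_z|/G_1$ therefore satisfies $(G_1^2\ell')'\geqslant0$. If $\ell'(y_0)>0$ at some point, then beyond $y_0$ the function $|G_z|$ exceeds a positive multiple of $G_1\int_{y_0}^yG_1^{-2}dt$. This second solution would be square integrable, contrary to the limit point property. Thus $\ell$ is nonincreasing, which is the first inequality.

For the second inequality, $|\lambda+z|\geqslant(\lambda+|z|)/\sqrt2$ and Eq.~(\ref{growth}) give $|G_z(0)|\leqslant C|z|^{-1/2}$. They also give $\|G_z\|\leqslant C|z|^{-3/4}$. Since $|\varphi|\leqslant1/(\lambda+1)$, Eqs.~(\ref{weyl}) and (\ref{goal}) give $G_1(0)\geqslant\int d\nu>0$. This proves Eq.~(\ref{green}).

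The function $Q(\lambda)=[\Pi(\lambda)-\Pi(-1)]/(\lambda+1)$ is analytic for ${\rm Re}\,\lambda\geqslant-2$ and is $O(1/|\lambda|)$ there. For $\lambda\geqslant0$, Cauchy's formula gives
\[
\varphi(\lambda)=\frac{\Pi(-1)}{\lambda+1}+\frac1{2\pi}\int_{{\rm Re}\,z=2}\frac{Q(-z)}{\lambda+z}\,|dz| .
\]
Inverting the transform, we obtain
\[
h=\Pi(-1)\,G_1+\frac1{2\pi}\int_{{\rm Re}\,z=2}Q(-z)\,G_z\,|dz| .
\]
By the preceding bounds, this integral converges absolutely in $L^2$ and locally uniformly in $y$. Equation (\ref{green}) now yields, for all $y\geqslant0$,
\begin{equation}
\frac{h(y)}{G_1(y)}\geqslant\Pi(-1)-C\!\int_{{\rm Re}\,z=2}\!\!\frac{|\Pi(-z)-\Pi(-1)|}{|z|^{3/2}}\,|dz| .
\end{equation}
As $J\to\infty$ the right side tends to one, by dominated convergence. Hence $h>0$ for large $J$, and $f(y)=\int_0^yh\chi_0\,dt$ has $f'>0$. By Eqs.~(\ref{cov}) and (\ref{goal}), the autocovariance of $f(y(t))$ is $R(\tau)/A$. This proves (B).

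Condition (\ref{hyp}) can be dropped if one admits generalized diffusions, which include birth-death processes. This is a short consequence of Krein's theorem, in the spirit of Refs.~\cite{Kingman,Knight}. By that theorem \cite{KK,KW}, every finite measure $\rho$ on $[0,\infty)$ with an atom at zero is the spectral function of a positive recurrent generalized diffusion reflected at its left end. Choose $0<z_n\uparrow\infty$ with $\sigma((z_n,\infty))\leqslant8^{-n}$, and put $\varphi=\sum_{n\geqslant1}2^{-n}z_n/(\lambda+z_n)$. Then $\varphi\geqslant2^{-n-1}$ on $[0,z_n]$, so $\rho=\delta_0+\varphi^{-2}\sigma$ is finite. The Green functions $G_z$ of this process, with source at the left end, decrease strictly on the state space and satisfy $zG_z\leqslant\int d\rho$. Hence $f=\sum2^{-n}z_nG_{z_n}$ is continuous and strictly monotone. Its spectral measure is $\varphi^2\rho=\delta_0+\sigma$, where the atom accounts for the mean. The image of the process under $f$ is thus Markovian and has autocorrelation function $R$.

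We close with some consequences and limitations. If $\Lambda$ exceeds the bottom of the support of $\sigma$, Eq.~(\ref{thmA}) gives $R_y(\tau)/R(\tau)\to c$ exponentially fast. Every admissible decay law is therefore attained with constant diffusion coefficient, together with all its subexponential corrections. Power laws and stretched exponentials are special cases. So are log-periodic laws such as $\sum_{n\geqslant1}2^{-n}\exp(-4^{-n}\tau)$, laws with a singular continuous spectrum, and laws $e^{-\lambda_c\tau}R(\tau)$ with a gap. The spectral density of $y$ differs from $c$ times the prescribed one by at most $2\epsilon/\Lambda$ at every nonzero frequency, so any admissible $1/f$-like singularity is reproduced. Since $y$ is bounded, none of this requires heavy tails. By (B), even the very slow decay $[1+\ln(1+\tau)]^{-b}$, $b>0$, is the exact autocorrelation function of one Langevin equation.

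The remainder in (A) cannot be removed for all $R$. Equation (\ref{cov}) with $f(y)=y$ gives $-R_y'(0+)=1/\langle y^2\rangle<\infty$, which excludes exact equality for $R=\exp(-\sqrt\tau)$. The drifts in (A) and (B) are not explicit, and we do not prescribe the stationary density. We have also not proved exact realization with continuous paths when Eq.~(\ref{hyp}) fails.

In summary, the long-time laws of correlation available to a one-dimensional FP equation with constant diffusion coefficient are precisely the completely monotone ones. Among functions analytic at zero lag, with $R(0)=1$ and $R(\infty)=0$, complete monotonicity is necessary and sufficient for being exactly the autocorrelation function of a stationary ergodic diffusion on an interval. Such a function, however slowly it decays, cannot by itself show that a signal is non-Markovian.

\begin{thebibliography}{99}

\bibitem{risken} H. Risken, {\it The Fokker-Planck Equation} (Springer, Berlin, 1989).

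\bibitem{MEZ} S. Marksteiner, K. Ellinger and P. Zoller, Phys. Rev. A {\bf 53}, 3409 (1996).

\bibitem{LMM} F. Lillo, S. Miccich\`e and R. N. Mantegna, arXiv:cond-mat/0203442 (2002).

\bibitem{Dechant} A. Dechant, E. Lutz, D. A. Kessler and E. Barkai, Phys. Rev. E {\bf 85}, 051124 (2012).

\bibitem{Defaveri} L. Defaveri, E. Barkai and D. A. Kessler, arXiv:2309.13126 (2023).

\bibitem{Micciche} S. Miccich\`e, Phys. Rev. E {\bf 79}, 031116 (2009).

\bibitem{Chen} X. Chen, L. P. Hansen and M. Carrasco, J. Econometrics {\bf 155}, 155 (2010).

\bibitem{Kaulakys} B. Kaulakys and J. Ruseckas, Phys. Rev. E {\bf 70}, 020101(R) (2004).

\bibitem{Kasahara} Y. Kasahara, Japan. J. Math. {\bf 1}, 67 (1975).

\bibitem{BSS} B. M. Bibby, I. M. Skovgaard and M. S{\o}rensen, Bernoulli {\bf 11}, 191 (2005).

\bibitem{BN} O. E. Barndorff-Nielsen, Theory Probab. Appl. {\bf 45}, 175 (2001).

\bibitem{Kingman} J. F. C. Kingman, Z. Wahrscheinlichkeitstheorie verw. Geb. {\bf 9}, 1 (1967).

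\bibitem{Knight} F. B. Knight, in {\it Seminar on Stochastic Processes, 1981} (Birkh\"auser, Boston, 1981), p. 53.

\bibitem{KW} S. Kotani and S. Watanabe, in {\it Functional Analysis in Markov Processes}, Lecture Notes in Math. {\bf 923} (Springer, Berlin, 1982), p. 235.

\bibitem{Deift} P. A. Deift, Duke Math. J. {\bf 45}, 267 (1978).

\bibitem{BB} M. Bernstein and L. S. Brown, Phys. Rev. Lett. {\bf 52}, 1933 (1984).

\bibitem{Teschl} G. Teschl, {\it Mathematical Methods in Quantum Mechanics}, 2nd ed. (AMS, Providence, 2014), Chap. 9; P. Hartman, {\it Ordinary Differential Equations} (Wiley, New York, 1964), Chap. XI; P. Hartman, Duke Math. J. {\bf 15}, 697 (1948).

\bibitem{GL} I. M. Gelfand and B. M. Levitan, Amer. Math. Soc. Transl. (2) {\bf 1}, 253 (1955).

\bibitem{Marchenko} V. A. Marchenko, {\it Sturm-Liouville Operators and Applications} (Birkh\"auser, Basel, 1986), Chap. 2.

\bibitem{Krein} M. G. Krein, Dokl. Akad. Nauk SSSR {\bf 88}, 405 (1953).

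\bibitem{Remling} C. Remling, J. Funct. Anal. {\bf 196}, 323 (2002).

\bibitem{Muck} B. Muckenhoupt, Studia Math. {\bf 44}, 31 (1972).

\bibitem{KK} I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) {\bf 103}, 19 (1974).

\end{thebibliography}

\end{document}
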